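\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F}
\newcommand{\sA}{\mathcal A}
\newcommand{\sF}{\mathcal F}
\newcommand{\sL}{\mathcal L}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\title{Supernoetherian algebras and abelian varieties}
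\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Rogalski, Sierra and Stafford conjectured that every subalgebra of the twisted homogeneous coordinate ring of an abelian variety by a wild automorphism is finitely generated and noetherian. In characteristic zero we prove this for all translations and for all abelian varieties of dimension at most three, and we give counterexamples in every higher dimension. In positive characteristic the conjecture already fails for surfaces.
\end{abstract}
\maketitle

\section{Introduction}

We work over an algebraically closed field $\kk$, and varieties are irreducible. Following \cite{RSS}, a $\kk$-algebra is \emph{supernoetherian} if each of its subalgebras is finitely generated and noetherian. A commutative algebra with this property has dimension at most one. The purpose of this paper is to construct supernoetherian domains of every Gelfand--Kirillov dimension, and to find the dimensions in which the conjecture of \cite{RSS} about them is true.

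Some notation is needed first. A projective variety $X$, an invertible sheaf $\sL$ and an automorphism $\sigma$ determine the \emph{twisted homogeneous coordinate ring}
\[B(X,\sL,\sigma)=\bigoplus_{n\ge0}H^0\bigl(X,\sL\otimes\sigma^*\sL\otimes\cdots\otimes(\sigma^{n-1})^*\sL\bigr)\]
of \cite{AV}. The automorphism is \emph{wild} if it preserves no nonempty proper closed subset. When $X$ is an abelian variety we write
\[\sigma(x)=x+\beta(x)+b\qquad(\beta\in\operatorname{End}(X),\ b\in X).\]
In characteristic zero, $\sigma$ is wild if and only if $\beta$ is nilpotent and $b$ generates a dense subgroup of $X/\beta X$ \cite[Theorem~0.2]{RRZ}.

Rogalski, Sierra and Stafford proved that $B(X,\sL,\sigma)$ is supernoetherian when $\sigma$ is a wild automorphism of an elliptic curve \cite[Theorem~1.1]{RSS}. They conjectured that the same holds for all abelian varieties \cite[Conjecture~3.2]{RSS}, and suggested that the methods of \cite{RS,Si2} might be adapted to treat surfaces. We know of no previously settled case of dimension greater than one. Our main result is the following.

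\begin{theorem}\label{main}
Assume that $\operatorname{char}\kk=0$. Let $B=B(X,\sL,\sigma)$, where $\sigma$ is a wild automorphism of an abelian variety $X$ and $\sL$ is ample.

{\rm(1)} If $\sigma$ is a translation, or more generally if $\dim\beta X\le1$, then $B$ is supernoetherian. The same holds for every wild $\sigma$ if $\dim X\le3$.

{\rm(2)} If $\dim\beta X\ge2$, then $B$ has a graded subalgebra that is neither finitely generated nor noetherian, except possibly in the following case:
\begin{itemize}
\item[$(\dagger)$] $\beta X$ is a surface, $E=\beta^2X$ is an elliptic curve, and $X$ is isogenous to $E^3\times W$ with $\Hom(W,E)=0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{range}
Over a field of characteristic zero, \cite[Conjecture~3.2]{RSS} holds for all abelian varieties of dimension $g$ if and only if $g\le3$. Over a field $\kk\ne\overline{\FF}_p$ of characteristic $p$, it does so if and only if $g\le1$.
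\end{theorem}

Over $\overline{\FF}_p$ every point is periodic, so the conjecture has no content there. Theorem~\ref{main} decides the question for every wild automorphism apart from those of type $(\dagger)$ with $W\ne0$, which we leave open.

Section~\ref{CRIT} gives a dynamical criterion for $B(X,\sL,\sigma)$ to be supernoetherian, valid in all characteristics. The study of a graded ring through the sheaves generated by its homogeneous pieces goes back to \cite{AS}, and was carried out for surfaces in \cite{RS,Si2}. Our criterion is a variant, for many subvarieties at once, of the critical density of \cite{KRS} and the critical transversality of \cite{Si1}; see also \cite{BSS}. It is verified in Section~\ref{POS} by means of the Mordell--Lang theorem and heights. The counterexamples are in Section~\ref{NEG}, and the last section lists some questions.

\section{A criterion}\label{CRIT}

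In this section $\sigma$ is an automorphism of a projective variety $X$ of dimension $g$. For a sheaf or section $\sF$ put $\sF^{[m]}=(\sigma^m)^*\sF$, and for a subscheme $Z$ put $Z^{[m]}=\sigma^{-m}(Z)$. We call $\sigma$ \emph{quasi-unipotent} if its eigenvalues on numerical classes of divisors are roots of unity. Let $\sA$ be ample and let $\tau=\sigma^d$ with $d\ne0$. We will use two known facts.

\begin{itemize}
\item[(A)] If $\sigma$ is quasi-unipotent, then $\sA$ is \emph{$\tau$-ample}: for coherent $\sF$ and $n\gg0$, the sheaf $\sF\otimes\sA\otimes\cdots\otimes(\tau^{n-1})^*\sA$ is globally generated and has no higher cohomology. Moreover $B(X,\sA,\tau)$ has finite GK-dimension. Conversely, if a $\sigma$-ample sheaf exists then $\sigma$ is quasi-unipotent. See \cite[Theorem~1.2 and \S6]{Ke} and \cite[\S3]{AV}.
\item[(B)] If $\sigma$ is also wild, then so is $\tau$, and each nonzero graded ideal of $B(X,\sA,\tau)$ has finite codimension \cite[Proposition~2.2]{RRZ}.
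\end{itemize}

Any $B(X,\sL,\sigma)$ embeds in one with $\sL$ ample. So when $\sigma$ is quasi-unipotent, its graded subalgebras $R$ are Ore domains and have graded quotient rings $Q_{\gr}(R)$.

\begin{defn}\label{sparse}
The automorphism $\sigma$ is \emph{sparse} if the following conditions hold.
\begin{itemize}
\item[(S1)] For each closed $Z\subsetneq X$ there is a number $\nu$ such that every $x\in X$ lies in $Z^{[m]}$ for at most $\nu$ integers $m$.
\item[(S2)] Given $r\ge2$ and closed subvarieties $Z_1,\dots,Z_r\subsetneq X$, there is a number $N$ such that
\[\codim\bigcap_s Z_s^{[n_s]}\ \ge\ 2+\sum_s(\codim Z_s-1)\]
whenever the integers $n_s$ are pairwise at least $N$ apart. (The empty set has codimension $\infty$.)
\end{itemize}
\end{defn}

A sparse automorphism is wild, and so $X$ is then smooth. We begin with two reductions, the first of which extends \cite[Lemma~2.5]{RSS}.

\begin{lemma}\label{fg}
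Let $B$ be an $\NN$-graded algebra all of whose graded subalgebras are finitely generated. Then every $\NN$-filtered algebra $A$ with $\gr A\subseteq B$ is supernoetherian. In particular, so is $B$.
\end{lemma}

\begin{proof}
If $R\subseteq A$ is a subalgebra, then $\gr R$ is finitely generated, and hence so is $R$. Let $I$ be a proper left or right ideal of $R$. The algebra $\kk+I$ is generated by finitely many elements of $I$, and these generate $I$ as a one-sided ideal.
\end{proof}

\begin{lemma}\label{birational}
Let $\sigma$ be sparse and quasi-unipotent, and let $R\ne\kk$ be a graded subalgebra of $B(X,\sL,\sigma)$. After rescaling its grading, $R$ is a graded subalgebra of some $B(X',\sL',\sigma')$, where $\sigma'$ is sparse and quasi-unipotent and $Q_{\gr}(R)=\kk(X')[s^{\pm1};\sigma']$ with $\deg s=1$.
\end{lemma}

\begin{proof}
Put $K=\kk(X)$. We have $Q_{\gr}(R)=K'[s^{\pm1};\tau]$, where $s$ has degree $d>0$, $\tau=\sigma^d$ and $K'\subseteq K$ is a $\tau$-stable field. Clearly $\tau$ is sparse.

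The closure $F$ of the image of $\Spec K\to X_{K'}$ gives a $K'$-point of the Hilbert scheme of $X$. Let $X'$ be the closure of its image, with function field $K''\subseteq K'$. Then $F$ is the base change of the closure of the image of $\Spec K\to X_{K''}$. Hence the multiplication map $K\otimes_{K''}K'\to K$ is injective, and so $K''=K'$. The action of $\tau$ on the Hilbert scheme restricts to an automorphism $\sigma'$ of $X'$, and the dominant rational map $\pi\colon X\dashrightarrow X'$ is equivariant. The locus where $\pi$ is defined and flat is open, nonempty and $\tau$-stable. Thus $\pi$ is a flat surjective morphism. Taking preimages under $\pi$ preserves codimension, so $\sigma'$ is sparse. As $\pi^*$ is injective on numerical classes, $\sigma'$ is quasi-unipotent.

There is a divisor $G$ on $X$ such that $R_{nd}s^{-n}\subseteq K'\cap H^0(\sO(G+\cdots+(\tau^{n-1})^*G))$ for all $n$. Give a prime divisor $P$ of $X'$ the largest of $0$ and the multiplicities in $G$ of the components of $\pi^{-1}(P)$. This defines a divisor $G'$ on $X'$, and $R\subseteq B(X',\sO(G'),\sigma')$.
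\end{proof}

\begin{lemma}\label{generate}
Let $\tau$ be wild and quasi-unipotent, let $\sA$ be very ample, and put $C=B(X,\sA,\tau)$. Then $C_n=(C_1)^n$ for $n\gg0$.
\end{lemma}

\begin{proof}
(Compare \cite{RZ}.) Let $S=\kk\langle C_1\rangle$. Applying (A), for $\tau$ and $\tau^{-1}$, to the kernel of $H^0(\sA)\otimes\sO\to\sA$ gives $C_{n+1}=C_1C_n=C_nC_1$ for $n\gg0$. So $C$ is a finitely generated $S$-module on both sides. Since $\sA$ is very ample, $Q_{\gr}(S)=Q_{\gr}(C)$. Hence $sC\subseteq S$ and $Cs'\subseteq S$ for some nonzero homogeneous $s,s'$. Thus $S$ contains the ideal $Cs'sC$, and (B) applies.
\end{proof}

Assume now that $X$ is smooth. Points of $X$ need not be closed, and a \emph{generisation} of $x$ is a point of $\Spec\sO_x$. We say that nonzero ideal sheaves $I_1,\dots,I_r$ are \emph{independent at $x$} if
\[\textstyle\sum_s\pd I_{s,y}\le\dim\sO_y-2\]
for each generisation $y$ of $x$ at which at least two of them are proper ideals.

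\begin{lemma}\label{indep}
{\rm(1)} Suppose that $I_1,\dots,I_r$ are independent at $x$. Then the tensor product of free resolutions of the $I_{s,x}$ is a resolution of $\prod I_{s,x}$. The products over disjoint subfamilies are again independent at $x$. If a generisation $y$ of $x$ is an associated point of $\sO/\prod I_s$, then exactly one $I_s$ is proper at $y$.

{\rm(2)} Suppose that $\sigma$ is sparse. For any nonzero ideal sheaves $I_1,\dots,I_r$ there is an $N$ such that the $I_s^{[n_s]}$ are independent at every point whenever the $n_s$ are pairwise at least $N$ apart.
\end{lemma}

\begin{proof}
(1) Let $y$ be a generisation of $x$ other than the generic point. At $y$ the tensor product is homotopy equivalent to a minimal free complex of length $p(y)=\sum\pd I_{s,y}<\dim\sO_y$. The acyclicity lemma \cite[Lemme~I.1.8]{PS} says that a free complex of length at most the depth of the ring, whose higher homology has finite length, has no higher homology. So no $y$ can be a generic point of the support of the higher homology, and the complex resolves $\bigotimes I_{s,x}$. This module has projective dimension $p(y)$, and so positive depth, at each $y$. It is therefore torsion-free and equal to $\prod I_{s,x}$. In particular projective dimensions add, which gives the second assertion. At an associated point $y$ of $\sO/\prod I_s$ we have $p(y)=\dim\sO_y-1$, which gives the third.

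(2) For $q\ge0$, the set of $y$ at which $I_s$ is proper and $\pd I_{s,y}\ge q$ is the locus $\pd(\sO/I_s)_y\ge q+1$. It is closed, of codimension at least $q+1$. Apply (S2) to the components of these finitely many sets.
\end{proof}

Until the end of Proposition~\ref{sections} we assume that $\sigma$ is sparse and quasi-unipotent, that $g\ge1$, and that $R\subseteq B(X,\sL,\sigma)$ is a graded subalgebra with $Q_{\gr}(R)=\kk(X)[t^{\pm1};\sigma]$. We do not assume that $R$ is finitely generated.

For an interval $u=[i,j)$ of integers put $\sL_u=\bigotimes_{m\in u}\sL^{[m]}$ and $R_u=R_{j-i}^{[i]}\subseteq H^0(\sL_u)$. Let $I_u$ be the ideal sheaf such that $R_u$ generates $I_u\sL_u$. For adjacent intervals we have $R_uR_v\subseteq R_{u\cup v}$, and so $I_uI_v\subseteq I_{u\cup v}$. Choose $e\ge1$ with $R_n\neq0$ for all $n\ge e$, and call an interval \emph{long} if its length is at least $e$.

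Fix a very ample sheaf $\sA$ and a basis $w_0,w_1,\dots$ of $H^0(\sA)$. Using a common denominator, write $w_i/w_0=r_ir_0^{-1}$ with $r_i\in R_{m_0}$. As $\sA$ is globally generated, $\gamma=r_0/w_0$ is a regular section of $\sL_{[0,m_0)}\otimes\sA^{-1}$, and
\begin{equation}\label{gamma}
\gamma H^0(\sA)\subseteq R_{m_0}.
\end{equation}
Pick a nonzero element of $R_n$ for each $e\le n<2e$, and let $D\subsetneq X$ be a closed set containing their zeros and those of $\gamma$. Put
\[T(x)=\{m\in\ZZ: x\in D^{[m]}\}.\]
By (S1) there is a $\nu\ge1$ with $|T(x)|\le\nu$ for all $x$. For each long $u$, a product of the chosen elements gives a section $\rho_u\in R_u$ that is nonzero at every $x$ with $T(x)\cap u=\emptyset$. At such points $I_{u,x}=\sO_x$.

\begin{lemma}\label{window}
For each $\ell$ there is a $c=c(\ell)\ge e$ with the following property. Let $w$ be an interval of length at most $\ell$, and let $\hat w$ be $w$ extended by $c$ at both ends. If $u$ is a long interval meeting $w$ and $T(x)\cap u\subseteq w$, then $u\cap\hat w$ is long and $I_{u,x}=I_{u\cap\hat w,x}$.
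\end{lemma}

\begin{proof}
It suffices to fix $w=[0,l)$ and show that all large $c$ work. For long $u$ meeting $w$, let $U_u$ be the complement of $\bigcup_{m\in u\smallsetminus w}D^{[m]}$, and let $\bar I_u$ be the largest ideal sheaf that agrees with $I_u$ on $U_u$. Suppose that $u'$ is obtained by attaching to $u$ a long interval disjoint from $w$. Then $U_{u'}\subseteq U_u$, and $I_u\subseteq I_{u'}$ on $U_{u'}$. Hence $\bar I_u\subseteq\bar I_{u'}$.

By the ascending chain condition there is a $c_0$ such that $\bar I_{[i,j)}$ is constant for $i\le-c_0$ and $j\ge l+c_0$. Likewise, for each of the finitely many $i$ with $-c_0<i<l$ it is constant for $j\gg0$, and for each $j$ with $0<j<l+c_0$ it is constant for $i\ll0$. So if $c$ is large, then $\bar I_u=\bar I_{u\cap\hat w}$ for all $u$. Now use $x\in U_u\subseteq U_{u\cap\hat w}$.
\end{proof}

\begin{proposition}\label{local}
There is a constant $\kappa\ge e$ such that the following hold for all $x\in X$.

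{\rm(1)} If $u=[i,p)$ and $v=[p,j)$ are long and no element of $T(x)$ is within distance $\kappa$ of $p$, then $I_{u\cup v,x}=I_{u,x}I_{v,x}$.

{\rm(2)} If $u_1,\dots,u_r$ are long intervals separated by gaps of length at least $\kappa$, then $I_{u_1},\dots,I_{u_r}$ are independent at $x$.
\end{proposition}

\begin{proof}
Fix $\ell$ and put $c=c(\ell)$. Up to shifts there are only finitely many ideals $I_v$ with $e\le|v|\le\ell+2c$, and each $\sO/I_v$ has finitely many associated points. So by Lemma~\ref{indep}(2) we may choose $f(\ell)>2c$ such that, for these $v$:
\begin{itemize}
\item[(a)] any $\nu$ or fewer of the $I_v$ are independent if their intervals have gaps of length at least $f(\ell)-2c$;
\item[(b)] if $y$ is an associated point of $\sO/I_v$, then $T(y)$ lies at distance less than $f(\ell)-c$ from $v$.
\end{itemize}
Put $\ell_1=1$ and $\ell_{k+1}=2\ell_k+f(\ell_k)$, and take $\kappa>\ell_k+c(\ell_k)$ for all $k\le\nu$.

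Given $x$, start with the singletons of $T(x)$. At the $k$th step, if two consecutive intervals have a gap shorter than $f(\ell_k)$, replace them by their convex hull; otherwise stop. We obtain some $\ell\in\{\ell_1,\dots,\ell_\nu\}$ and at most $\nu$ intervals $w_s$ of length at most $\ell$. They cover $T(x)$, each meets $T(x)$, and their gaps have length at least $f(\ell)$. We claim that, for every long $u$,
\begin{equation}\label{product}
I_{u,x}=\prod_{s\,:\,w_s\cap u\ne\emptyset}I_{u\cap\hat w_s,x}.
\end{equation}

If no $w_s$ meets $u$, both sides are $\sO_x$. Otherwise, as the $\hat w_s$ are disjoint, we can partition $u$ into intervals $u_s\supseteq u\cap\hat w_s$, one for each factor. By Lemma~\ref{window}, $I_{u_s,x}=I_{u\cap\hat w_s,x}$. This proves the inclusion $\supseteq$.

The opposite inclusion may be checked at the associated points $y\in\Spec\sO_x$ of $\sO_x$ modulo the product. By (a) and Lemma~\ref{indep}(1), just one factor $I_{u\cap\hat w_s}$ is proper at $y$, and so $y$ is an associated point of $\sO/I_{u\cap\hat w_s}$. Since $T(y)\subseteq T(x)$, (b) gives $T(y)\subseteq w_s$. By Lemma~\ref{window}, $I_{u,y}=I_{u\cap\hat w_s,y}$. This proves \eqref{product}.

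In case (1), each $\hat w_s$ lies on one side of $p$, so we need only compare \eqref{product} for $u$, $v$ and $u\cup v$. In case (2), each $w_s$ meets at most one $u_i$. So by \eqref{product} and (a), the $I_{u_i,x}$ are products over disjoint parts of an independent family.
\end{proof}

\begin{proposition}\label{sections}
The algebra $R$ is finitely generated, and $R_n=H^0(I_{[0,n)}\sL_{[0,n)})$ for $n\gg0$.
\end{proposition}

\begin{proof}
Put $G=\max(\kappa,m_0+e)$, $P=G+3\kappa$ and $M=(\nu+1)P$. We will show that, for $n\gg0$, every section of $I_{[0,n)}\sL_{[0,n)}$ lies in the subalgebra generated by $R_{\le2M}$. This proves both assertions.

Let $\gamma'=\gamma\rho_{[m_0,G)}$, so that $\gamma'H^0(\sA)\subseteq R_G$ by \eqref{gamma}. A \emph{slot} is an interval $v=[kP,kP+G)$ with $k\ge1$ and $(k+1)P\le n$, and its \emph{colour} is the class of $k$ modulo $\nu+1$. Let $H_v$ be the ideal of the zero divisor of $(\gamma')^{[kP]}$. Then $H_v\subseteq I_v$ and $H_v\sL_v\cong\sA^{[kP]}$, while $H_{v,x}=\sO_x$ if $T(x)\cap v=\emptyset$.

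Given a set $\Gamma$ of colours, delete from $[0,n)$ the slots with colour in $\Gamma$, and call the remaining intervals \emph{blocks}. Blocks are long, and they have length at most $2M$ if $\Gamma\neq\emptyset$. Put
\[J_\Gamma=\prod_{u\text{ a block}}I_u\cdot\prod_{v\text{ deleted}}H_v.\]
Then $J_\emptyset=I_{[0,n)}$, and $J_\Gamma$ decreases as $\Gamma$ increases. Alternating sums of inclusions give a complex
\begin{equation}\label{cech}
\cdots\to\bigoplus_{|\Gamma|=2}J_\Gamma\to\bigoplus_{|\Gamma|=1}J_\Gamma\to J_\emptyset\to0.
\end{equation}
Let $x\in X$. No integer is within distance $\kappa$ of two slots, and $|T(x)|\le\nu$. So there is a colour $s$ none of whose slots is within distance $\kappa$ of $T(x)$. By Proposition~\ref{local}(1), $J_{\Gamma\cup\{s\},x}=J_{\Gamma,x}$ for every $\Gamma$. The stalk of \eqref{cech} at $x$ is thus the cone of an identity map, and so \eqref{cech} is exact.

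Now fix $\Gamma\ne\emptyset$, and let $\sN$ be the tensor product of the $\sA^{[kP]}$ over the deleted slots. For each $e\le d\le2M$, choose a resolution of $I_{[0,d)}\sL_{[0,d)}$ whose term in degree $0$ is $R_d\otimes\sO$ and whose other terms are direct sums of negative powers of $\sA$. Choose $a$ such that the exponents occurring in degrees $\le g$ are at least $-a$. By Fujita's theorem \cite{Fu}, we may also assume that the tensor product of $\sA^a$ with any nef invertible sheaf has no higher cohomology. Note that $a$ does not depend on $n$.

Shift these resolutions to the blocks, and tensor them with one another and with $\sN$. By Proposition~\ref{local}(2) and Lemma~\ref{indep}(1), the result is a resolution $\sF_\bullet$ of $J_\Gamma\sL_{[0,n)}$. Here $\sF_0=\bigl(\bigotimes_uR_u\bigr)\otimes\sN$. For $q\le g$, the term $\sF_q$ is a direct sum of sheaves
\begin{equation}\label{terms}
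\sN\otimes(\sA^{[i_1]})^{-a_1}\otimes\cdots\otimes(\sA^{[i_g]})^{-a_g},\qquad 0\le a_j\le a,\quad 0\le i_j<n.
\end{equation}

We claim that, for $n\gg0$, the sheaf $\sN\otimes(\sA^{[i]})^{-(g+1)a}$ is nef for every $0\le i<n$. By (A) there is a $k_0$ such that
\[\sA\otimes\sA^{[\pm M]}\otimes\cdots\otimes\sA^{[\pm(k_0-1)M]}\otimes(\sA^{[j]})^{-(g+1)a}\]
is nef for both choices of sign and all $|j|\le2M$. Each $i$ is within $2M$ of the start of a slot of any given colour. If $n$ is large, that slot is the first or the last of $k_0$ consecutive slots of its colour. The remaining factors of $\sN$ are ample, so the claim follows.

Averaging over $i=0,i_1,\dots,i_g$ shows that \eqref{terms} is the tensor product of $\sA^a$ with a nef sheaf. So it has no higher cohomology. It follows that $J_\Gamma\sL_{[0,n)}$ has no higher cohomology, and that $H^0(\sF_0)\to H^0(J_\Gamma\sL_{[0,n)})$ is surjective. By \eqref{cech}, then,
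\[H^0(I_{[0,n)}\sL_{[0,n)})=\sum_{|\Gamma|=1}H^0(J_\Gamma\sL_{[0,n)}).\]
Finally, let $|\Gamma|=1$. By Lemma~\ref{generate} for $\tau=\sigma^M$, the space $H^0(\sN)$ is the product of the spaces $H^0(\sA^{[kP]})$ when $n\gg0$. Thus $H^0(J_\Gamma\sL_{[0,n)})$ is spanned by products with one factor from $R_u$ for each block $u$, and one from $(\gamma'H^0(\sA))^{[kP]}\subseteq R_v$ for each deleted slot $v$. These are products in $R$ of elements of degree at most $2M$.
\end{proof}

Together, these results give the criterion.

\begin{theorem}\label{criterion}
Let $\sigma$ be a sparse, quasi-unipotent automorphism of a projective variety $X$, and let $\sL$ be any invertible sheaf. Then $B=B(X,\sL,\sigma)$ is supernoetherian, as is every $\NN$-filtered algebra $A$ with $\gr A\subseteq B$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{birational} to a graded subalgebra $R\ne\kk$. If $X'$ is a point, then $R\subseteq\kk[s]$ is finitely generated. Otherwise $R$ is finitely generated by Proposition~\ref{sections}. Now use Lemma~\ref{fg}.
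\end{proof}

\section{Abelian varieties}\label{POS}

In this section $\operatorname{char}\kk=0$, and $\sigma$ is a wild automorphism of an abelian variety $X$ of dimension $g\ge1$. By \cite[Theorem~0.2]{RRZ} ample sheaves are $\sigma$-ample, so $\sigma$ is quasi-unipotent. Since $\beta^g=0$, we have
\begin{equation}\label{orbit}
\sigma^m(x)=x+\sum_{j=1}^g\binom mj\beta^{j-1}(\beta x+b)\qquad(m\in\ZZ).
\end{equation}
The Mordell--Lang theorem \cite{Fa} states that if $Z$ is a closed subset of an abelian variety and $\Gamma$ is a finitely generated subgroup, then $Z\cap\Gamma$ is covered by finitely many cosets of abelian subvarieties, each contained in $Z$. By \cite[Theorem~1.1]{GGK}, for fixed $Z$ the number of cosets is bounded in terms of the rank of $\Gamma$.

\begin{lemma}\label{S1}
The automorphism $\sigma$ satisfies {\rm(S1)}.
\end{lemma}

\begin{proof}
By \eqref{orbit}, each orbit lies in a group with $g+1$ generators. So it suffices to show that an orbit meets a coset $z+Y$ of an abelian subvariety $Y\neq X$ at most $g$ times. The map $m\mapsto\sigma^m(x)-z$ is a polynomial of degree at most $g$ with values in $(X/Y)(\kk)\otimes\QQ$. If it has $g+1$ zeros then it vanishes, and by \eqref{orbit} the orbit lies in finitely many cosets of $Y$. This contradicts wildness.
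\end{proof}

We will prove bounds of the form $\codim\bigcap Z_s^{[n_s]}\ge\lambda+\sum\codim Z_s$, with $\lambda=0$ or $\lambda=2-r$. It is enough to prove them when the right side exceeds $g$, so that they assert emptiness. Indeed, suppose that $d=g+1-\lambda-\sum\codim Z_s$ is positive. If $d>\dim Z_1$ there is nothing to prove. Otherwise cut $Z_1$ by $d$ general very ample divisors. The result meets every closed subset of $Z_1$ of dimension at least $d$, and the emptiness statement applies to its components.

\begin{proposition}\label{translation}
Suppose that $\sigma$ is a translation, and let $Z_1,\dots,Z_r\subseteq X$ be closed subvarieties. Then $\codim\bigcap Z_s^{[n_s]}\ge\sum\codim Z_s$ whenever the $n_s$ are sufficiently far apart. In particular, $\sigma$ is sparse.
\end{proposition}

\begin{proof}
Suppose that the intersection is nonempty for a sequence of tuples $(n_s)$ whose mutual distances tend to infinity. We must show that $\sum\codim Z_s\le g$. The set
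\[\Theta=\Bigl\{(x_s)\in X^r:\bigcap(Z_s-x_s)\ne\emptyset\Bigr\}\]
is closed. By the Mordell--Lang theorem, $\{(n_s)\in\ZZ^r:(n_sb)\in\Theta\}$ is a finite union of cosets of subgroups of $\ZZ^r$. One of them, say $(m_s)+\Lambda$, contains infinitely many terms of the sequence. Then $\Lambda$ lies in no hyperplane $n_s=n_t$, and so it contains a vector $(c_s)$ with distinct entries. Since $\ZZ b$ is dense, $(m_sb+c_sx)\in\Theta$ for every $x\in X$.

Hence the closed set $\{(z,x):z+m_sb+c_sx\in Z_s\text{ for all }s\}$ contains a $g$-dimensional subvariety $V$ that surjects onto the second factor. At a general point, the tangent space of $V$ has the form $\{(\Phi\xi,\xi)\}$ for an endomorphism $\Phi$ of the Lie algebra of $X$. The map $(z,x)\mapsto z+m_sb+c_sx$ sends $V$ into $Z_s$, so $\Phi+c_s$ has rank at most $\dim Z_s$. Thus the $(-c_s)$-eigenspace of $\Phi$ has dimension at least $\codim Z_s$. As the $c_s$ are distinct, $\sum\codim Z_s\le g$.
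\end{proof}

For the remaining cases we need heights. Let $K$ be a finitely generated field over $\QQ$. For an abelian variety over $K$, let $|x|$ be the square root of Moriwaki's canonical height of a $\overline K$-point $x$, with respect to a symmetric ample sheaf. We use the following properties \cite[Theorem~A and \S3]{Mo}.
\begin{itemize}
\item[(H1)] The function $|\cdot|$ is a norm on the $\overline K$-points tensored with $\QQ$.
\item[(H2)] If $\phi$ is a morphism between abelian varieties, then $|\phi(x)|=O(1+|x|)$. If $\phi$ is generically finite on a subvariety $V$, then $|x|=O(1+|\phi(x)|)$ on a dense open subset of $V$. (The pullback to $V$ of an ample sheaf is then big.)
\item[(H3)] There are only finitely many points of bounded norm and bounded degree over $K$.
\end{itemize}

\begin{proposition}\label{small}
If $\dim\beta X=1$ or $g\le3$, then $\sigma$ is sparse.
\end{proposition}

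\begin{proof}
Suppose that (S2) fails. Then there are $r\ge2$ proper subvarieties $Z_s$ with
\begin{equation}\label{fail}
\textstyle\sum_s(\codim Z_s-1)\ge g-1,
\end{equation}
a sequence of tuples $n_1<\dots<n_r$ whose gaps tend to infinity, and points $x_s\in Z_s$ with $x_s=\sigma^{n_s-n_1}(x_1)$. We suppress the index of the sequence. We may choose the points in $X(\overline K)$, where $K$ is a finitely generated field of definition for the data. After passing to a subsequence, the tuples $(x_s)$ lie in a subvariety $V\subseteq X^r_{\overline K}$, each proper closed subset of which contains only finitely many terms. Replace the $Z_s$ by the projections of $V$, which preserves \eqref{fail}, and enlarge $K$ so that $V$ is defined over $K$.

\emph{Case 1: $\dim\beta X=1$.} Here $\beta^2=0$, and $\sigma$ induces a wild translation on $\bar X=X/\beta X$. As $\beta$ induces a surjection $\bar X\to\beta X$, the point $\beta b$ has infinite order. The image $\bar Z_s\subseteq\bar X$ of $Z_s$ has codimension at least $\codim Z_s-1$, while $\sum\codim\bar Z_s\le g-1$ by Proposition~\ref{translation}. So \eqref{fail} forces equality throughout. Thus each map $Z_s\to\bar Z_s$ is generically finite, and
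\begin{equation}\label{full}
\textstyle\sum_s\codim\bar Z_s=\dim\bar X.
\end{equation}

By Proposition~\ref{translation} again, $\bigcap\bar Z_s^{[n_s]}$ is eventually finite. So all but finitely many terms $(x_s)$ are isolated in their fibres under the map $V\to\bar X^{r-1}$ given by the differences $\bar x_s-\bar x_1$. In particular this map is generically finite. On our sequence these differences are the $K$-points $(n_s-n_1)\bar b$. Hence the $x_s$ have bounded degree over $K$, and $|x_s|=O(n)$, where $n=n_r-n_1$. For $m=n_s-n_1>0$, formula \eqref{orbit} now gives
\[\bigl|\beta x_1+\tfrac m2\beta b\bigr|=O(n/m).\]

If $r\ge3$, compare this for $m=n_2-n_1$ and for $m=n$. We obtain $m(n-m)=O(n)$ for $m=n_2-n_1$, which is impossible since both $m$ and $n-m$ tend to infinity. So $r=2$. Put $k=\lfloor n/2\rfloor$. Then $\beta\sigma^k(x_1)=\beta x_1+k\beta b$ has bounded norm and degree, so by (H3) we may assume that it is constant. The image of $\sigma^k(x_1)$ therefore lies on a fixed divisor in $\bar X$. In view of \eqref{full}, this contradicts Proposition~\ref{translation} for the three times $n_1$, $n_1+k$ and $n_2$.

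\emph{Case 2: $g=3$ and $\dim\beta X=2$.} This is the only remaining case. By Lemma~\ref{S1} no $Z_s$ is a point, so by \eqref{fail} two of them are curves. Call these $Z_1$ and $Z_2$, with $x_2=\sigma^n(x_1)$ and $n\to\infty$. Now $E=\beta^2X$ is an elliptic curve. Choose a homomorphism $\psi\colon X\to E$ with $\psi\beta^2$ surjective; then $a=\psi\beta^2b$ has infinite order.

By \eqref{orbit}, $F(m)=\psi\sigma^m(x_1)$ is a cubic polynomial over $E(\overline K)\otimes\QQ$ with leading coefficient $a/6$. For $j=0,1,2$ there is a fixed morphism $\phi_j\colon X\to E$ such that $6F^{(j)}(0)=\phi_j(x_1)$ and $6F^{(j)}(n)=\phi_j(x_2)$. Put $p(z)=F(nz)$, and let $\mu$ be the largest norm of a coefficient of $p$. Then $n^3=O(\mu)$, and $|F^{(j)}|=O(\mu/n^j)$ at both $0$ and $n$.

Consider either curve, together with the corresponding endpoint $z\in\{0,1\}$. If $\phi_2$ is nonconstant on the curve, then $|F|$ and $|F'|$ are $O(1+|F''|)$ at that end, by (H2). So $p(z)$ and $p'(z)$ have norm $o(\mu)$. If $\phi_2$ is constant, then $|p''(z)|=o(\mu)$. In that case either $\phi_1$ is constant and $|p'(z)|=o(\mu)$, or else $|F|=O(1+|F'|)$ and $|p(z)|=o(\mu)$.

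Since $F''(n)-F''(0)=na$, the map $\phi_2$ is nonconstant on at least one of the curves. By symmetry, we may assume that $p(1)$, $p'(1)$ and two of $p(0),p'(0),p''(0)$ have norm $o(\mu)$. But any such four functionals on cubics are linearly independent: on $(z-1)^2(sz+t)$ the last three take the values $t$, $s-2t$ and $2t-4s$, no two of which are proportional. Hence $\mu=o(\mu)$, a contradiction.
\end{proof}

Theorem~\ref{main}(1) now follows from Theorem~\ref{criterion} and Propositions~\ref{translation} and~\ref{small}.

\begin{corollary}
In characteristic zero there are supernoetherian graded domains of every positive integer GK-dimension.
\end{corollary}

\begin{proof}
Let $E$ be an elliptic curve. As $E(\kk)$ has infinite rank, there is a point $b\in E^g$ whose coordinates are independent over $\operatorname{End}(E)$. Translation by $b$ is wild. For ample $\sL$, Riemann--Roch gives $\dim B_n=n^gh^0(\sL)$ for $n\geq1$, and so $B$ has GK-dimension $g+1$.
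\end{proof}

\section{Counterexamples}\label{NEG}

All of the counterexamples come from one construction, valid in any characteristic. When $Z_2$ is empty, it is a form of the obstruction to the noetherian property of idealizers found in \cite{Si1}.

\begin{proposition}\label{obstruction}
Let $\pi\colon X\to X'$ be a surjective morphism of abelian varieties that intertwines automorphisms $\sigma$ and $\tau$, and let $\sL$ be $\sigma$-ample. Let $Z_1,Z_2,Z_3\subsetneq X'$ be closed subschemes, with $Z_2$ possibly empty, such that $Z_2\cap Z_2^{[m]}=\emptyset$ for $m\ne0$. Suppose that for infinitely many $d$ there are multiples $n<n'$ of $d$, with $n$ and $n'-n$ arbitrarily large, such that:
\begin{itemize}
\item[(i)] $Z_1$, $Z_2^{[n]}$ and $Z_3^{[n']}$ meet pairwise in finite sets;
\item[(ii)] the intersection $\tilde I$ of their ideals differs from their product $I$ at some point $y$, which lies on $Z_2^{[n]}$ if $Z_2\ne\emptyset$.
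\end{itemize}
Then $B(X,\sL,\sigma)$ has a graded subalgebra that is neither finitely generated nor noetherian.
\end{proposition}

\begin{proof}
Let $I_j$ be the ideal of $Z_j$. Choose a very ample $\sA$ on $X'$ such that $I_2\sA$ is globally generated, and such that each $I_j\sA$ has a locally free resolution whose terms in degrees $\le\dim X'$ are direct sums of ample invertible sheaves. Choose $d$ as in the statement, and so large that $\sL_{[0,d)}\otimes\pi^*\sA^{-2}$ has a nonzero section. This section embeds $C=B(X',\sA^2,\tau^d)$ in the $d$th Veronese subring of $B(X,\sL,\sigma)$.

For $k\ge1$, let $R_k\subseteq C_k$ consist of the sections that vanish on $Z_1$, on $Z_3^{[(k-1)d]}$, and on $Z_2^{[jd]}$ for all $0\le j<k$. Then $R=\kk\oplus\bigoplus_{k\ge1} R_k$ is a subalgebra. Suppose that it is generated in degrees $\le c$. Take $n$ and $n'=(k-1)d$ as in the statement, with $n,n'-n\ge cd$. In a product of generators of total degree $k$, the positions $0$, $n/d$ and $k-1$ belong to three different factors. Hence every element of $R_k$ lies in $I$.

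Put $\sN=\sA\otimes\sA^{[n]}\otimes\sA^{[n']}$. The tensor product of the three shifted resolutions is a complex that maps onto $I\sN$. By (i) it is a resolution outside a finite set, and its terms in degrees $\le\dim X'$ have no higher cohomology. Sheaves of finite support have no higher cohomology either, so $H^1(I\sN)=0$. As $\tilde I/I$ has finite length, (ii) provides a section $f$ of $\tilde I\sN$ that does not lie in $I$ at $y$.

The sheaf defining $C_k$ is a tensor product of two copies of each $\sA^{[jd]}$, and $\sN$ uses at most one copy of each. For every unused copy, choose a section that is nonzero at $y$ and, if $jd\ne n$, vanishes on $Z_2^{[jd]}$. This is possible because $y\notin Z_2^{[jd]}$. The product of $f$ with these sections lies in $R_k$, but not in $I$. So $R$ is not finitely generated. Being connected graded, it is then neither left nor right noetherian.
\end{proof}

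Assume now that $\operatorname{char}\kk=0$ and that $\sigma$ is wild. Given an abelian variety $Y$ and $a\in Y$, let $X_k(Y,a)$ be the variety of sequences $f\colon\ZZ\to Y$ with $\Delta^kf=a$, where $\Delta f(m)=f(m+1)-f(m)$. It is identified with $Y^k$ by $f\mapsto(f(0),\dots,f(k-1))$, and the shift $\tau f(m)=f(m+1)$ acts on it. Its tangent vectors are the polynomials of degree less than $k$ with values in the Lie algebra of $Y$.

Suppose that $Y\neq0$ and that $\psi\colon X\to Y$ is a homomorphism with $\psi\beta^k=0$ and $\psi\beta^{k-1}$ surjective. Then $a=\psi\beta^{k-1}b$ has infinite order, and by \eqref{orbit} the rule $x\mapsto(\psi\sigma^m(x))_{m}$ is an equivariant map
\begin{equation}\label{model}
X\longrightarrow X_k(Y,a).
\end{equation}
This map is surjective, because $(\psi,\psi\beta,\dots,\psi\beta^{k-1})$ sends $\beta^jX$ onto $Y^{k-j}\times0$, by descending induction on $j$. If $\beta^{k-1}\ne0$, then Poincar\'e reducibility provides such a $\psi$ with $Y=\beta^{k-1}X/\beta^kX$.

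The first examples exploit the fact that an even polynomial takes the same value at $n$ and $-n$. The local equation that appears is that of the quadric through three skew lines.

\begin{proposition}\label{even}
If $\dim\beta X/\beta^2X\ge2$, or if $\beta^3\ne0$, then the conclusion of Proposition~\ref{obstruction} holds for every ample $\sL$.
\end{proposition}

\begin{proof}
By \eqref{model}, $X$ maps onto $X'=X_{2h}(Y,a)$, where $h\in\{1,2\}$ and $\dim Y^h\ge2$. Let
\[Z_2=\{f:f(j)=f(-j)\text{ for }1\le j\le h\}.\]
The equations have linearly independent differentials, so $Z_2$ is nonempty and smooth of dimension $\dim Y^h$. Since $f(-m)$ satisfies the same recurrence as $f(m)$, every $f\in Z_2$ is even. A point of $Z_2\cap Z_2^{[m]}$ with $m\ne0$ would be a periodic sequence. This is impossible, since $a$ has infinite order.

Define $q\colon X'\to Y^h$ by $q(f)=f(0)$ if $h=1$, and by $q(f)=(f(0),f(1)+f(-1))$ if $h=2$. Put $Z_1=Z_3=q^{-1}(0)$. For any $n\ge1$ let $u=q\tau^{-n}$ and $v=q\tau^n$. We check (i) and (ii) with $n'=2n$, after shifting by $-n$. The three subschemes are then $\{u=0\}$, $Z_2$ and $\{v=0\}$.

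A linear polynomial $p$ is determined by $p(\pm n)$, and a cubic is determined by $p(\pm n)$ and $p''(\pm n)$. Hence $(u,v)\colon X'\to Y^h\times Y^h$ is finite and \'etale. On $Z_2$ we have $u=v$. So all pairwise intersections lie in the finite set $\{u=v=0\}$. Also $u\colon Z_2\to Y^h$ is finite, and therefore surjective. Choose $y\in Z_2$ with $u(y)=v(y)=0$, and let $t_1,t_2$ be part of a regular system of parameters at $0\in Y^h$. The function
\[t_1(u)\,t_2(v)-t_2(u)\,t_1(v)\]
vanishes on all three subschemes and has order exactly two at $y$. Their product ideal lies in $\mathfrak m_y^3$, so (ii) holds.
\end{proof}

\begin{proposition}\label{cubic}
Suppose that $\beta^3=0$, that $E$ is an elliptic curve, and that there are homomorphisms $\psi,\chi\colon X\to E$ with $\chi\beta=0$ and $(\psi\beta^2,\chi)\colon X\to E^2$ surjective. Then the conclusion of Proposition~\ref{obstruction} holds for every ample $\sL$.
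\end{proposition}

\begin{proof}
As for \eqref{model}, $X$ maps onto the fourfold $X'=X_3(E,a)\times X_1(E,a')$, whose points we write as $(f,w)$. Since $E(\kk)$ is divisible, there is a homomorphism $\QQ^2\to E(\kk)$ sending the standard basis to $a,a'$. We use it to interpret rational combinations of $a$ and $a'$. Put
\[\delta_1f=f(1)-f(-1)-a/3,\qquad\delta_2f=f(1)-2f(0)+f(-1).\]
If $f$ comes from a polynomial over $\QQ^2$ with leading term $am^3/6$, these are $2f'(0)$ and $f''(0)$. Take $Z_2=\emptyset$ and
\[Z_1=\{f(0)=0,\ \delta_1f=2w(0),\ \delta_2f=4a'\},\qquad Z_3=\{f(0)=0,\ \delta_1f=-4w(0)\}.\]
These are finite unions of cosets, of dimensions one and two respectively. For $n'\ge1$ put $s=-an'^2/6-2a'n'$, and let $y$ be the point
\[f(m)=am^3/6+2a'm^2+sm,\qquad w(m)=s+a'm.\]
Then $y\in Z_1$. Moreover $f(n')=0$ and $f'(n')=an'^2/3+2a'n'=-2w(n')$, so $y\in Z_3^{[n']}$.

The tangent line of $Z_1$ is spanned by the pair of polynomials $(m,1)$, whose first entry is nonzero at $n'$. So $Z_1\cap Z_3^{[n']}$ is finite. Near $y$, both subschemes lie in a coset of a proper abelian subvariety, because $1+2<4$. Hence $\tilde I_y\not\subseteq\mathfrak m_y^2$, whereas $I_y\subseteq\mathfrak m_y^2$.
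\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
By Proposition~\ref{even} we may assume that $\beta^3=0$ and $\dim\beta X/\beta^2X=1$. Then $E=\beta^2X$ is an image of $\beta X/\beta^2X$, and is nonzero since $\dim\beta X\ge2$. So $E$ is an elliptic curve and $\beta X$ is isogenous to $E^2$. As $\beta^2$ maps $X/\beta X$ onto $E$, that quotient is isogenous to $E\times W$ for some $W$. If $\Hom(W,E)\ne0$ then Proposition~\ref{cubic} applies. Otherwise we are in case $(\dagger)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{range}]
In characteristic zero, Theorem~\ref{main}(1) covers $g\le3$. For $g\ge4$, let $a$ be a point of infinite order on an elliptic curve $E$. The automorphism
\[\sigma(y_1,\dots,y_g)=(y_1+y_2,\ \dots,\ y_{g-1}+y_g,\ y_g+a)\]
of $E^g$ is wild and has $\beta^3\ne0$, so Proposition~\ref{even} applies.

In characteristic $p$, the case $g=1$ is \cite[Theorem~1.1]{RSS}. For $g\ge2$ we use the familiar way in which Frobenius destroys critical density. Let $E$ be a supersingular elliptic curve and put $X=E^g$. Let $Z_3\subset X$ be an irreducible curve, defined over $\overline{\FF}_p$, that lies in no proper closed subgroup; a general complete intersection will do. Choose a finite field of definition for $E$ and $Z_3$ whose Frobenius endomorphism on $E$ is multiplication by a power $m$ of $p$.

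Choose $b\in Z_3(\kk)$ not defined over $\overline{\FF}_p$. Its Frobenius iterates $m^jb$ are distinct points of $Z_3$. So $\ZZ b$ is dense in $X$, and the translation $\sigma$ by $b$ is wild. Every ample $\sL$ is $\sigma$-ample, by (A). Put $Z_1=\{b\}$ and $Z_2=\emptyset$. Then $b\in Z_3^{[n']}$ for $n'=m^j-1$, and these $n'$ include arbitrarily large multiples of any $d$ prime to $p$. At $y=b$ we have $I_y=\mathfrak m_y\tilde I_y\ne\tilde I_y$ by Nakayama's lemma. Now apply Proposition~\ref{obstruction}.
\end{proof}

\section{Questions and Comments}

One family is missing from Theorem~\ref{main}.

\begin{question}
Is $B(X,\sL,\sigma)$ supernoetherian when $\sigma$ is of type $(\dagger)$ with $W\ne0$?
\end{question}

By Theorem~\ref{criterion} and Lemma~\ref{S1}, it would suffice to prove (S2). This is a problem of Zilber--Pink type, which the height estimates above do not appear to reach. Proposition~\ref{cubic} shows that any proof must use the hypothesis $\Hom(W,E)=0$.

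The subschemes in each of the counterexamples violate (S2), which suggests a converse to Theorem~\ref{criterion}.

\begin{question}
If $\sL$ is $\sigma$-ample and $B(X,\sL,\sigma)$ is supernoetherian, must $\sigma$ satisfy {\rm(S2)}?
\end{question}

Finally, Theorem~\ref{criterion} holds in every characteristic, while our counterexample in characteristic $p$ depends on supersingularity. It would be interesting to know whether wild translations of ordinary abelian varieties are sparse.

\end{document}
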